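\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{hypo}{Hypothesis (H)}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tha}{\widetilde{ha}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{The canonical subgroup of a $p$-divisible $O_F$-module beyond the Katz--Lubin bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

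\begin{abstract}
Let $F\neq\Qp$ be a finite extension of $\Qp$, with arbitrary ramification, and let $G$ be a $p$-divisible group over a $p$-adic valuation ring, with an action of $O_F$ of parallel signature. We prove that $G$ has a canonical subgroup as soon as its Hasse invariant is non-zero modulo $p$, and that this condition is equivalent to the existence of an $O_F$-stable subgroup of $G[p]$ of height $\dim G$ whose dual has degree less than $1$. Bijakowski's formulas for the degrees of the graded pieces of the canonical subgroup, and for the partial degrees of its $\pi$-torsion, extend to this whole range. We also find, at each level $\pi^n$, the exact condition on the primitive Hasse invariants which forces the existence of a subgroup that is extremal for all the partial degrees.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $p$ be any prime, $K$ a complete valued extension of $\Qp$ with $v(p)=1$, and $G$ a $p$-divisible group over $O_K$. The Hasse invariant $ha(G)\in[0,1]$ measures the distance from $G$ to the ordinary locus. When it vanishes, the multiplicative part of $G[p]$ lifts the kernel of the Frobenius. The problem of the canonical subgroup is to determine how far this lift extends.

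For elliptic curves the answer is $ha(G)<p/(p+1)$, by Katz and Lubin (\cite{Ka}, \cite{Lu}). After the work of Abbes and Mokrane \cite{AM} on abelian schemes, Fargues \cite{Fa2} constructed a canonical subgroup $C$ in any $p$-divisible group with $ha(G)<1/2$ (for $p\geq5$), and showed that its Cartier dual has degree $ha(G)$. Hattori (\cite{Ha1}, \cite{Ha2}) reached the Katz--Lubin bound in all dimensions. The same bound appears in the recent group-theoretic theory of Nath \cite{Na}. It cannot be improved for general $G$.

Suppose now that $G$ has an action of the ring of integers of a finite extension $F$ of $\Qp$, with ramification index $e$ and uniformizer $\pi$. We assume that the signature is parallel, that is, $\omega_G\otimes K$ is free over $K\otimes_{\Qp}F$. In this setting Bijakowski \cite{Bi} defined primitive Hasse invariants, following Reduzzi and Xiao \cite{RX}, and related them to the partial degrees of the canonical subgroup. His theorem \cite[Theorem 3.4]{Bi} assumes that $G[p]$ contains a subgroup $C$ of height $\dim G$ with $\deg C^D<1/2$, and that $ha(G)<1/e$.

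We remove the existence hypothesis, and replace both constants by $1$. Thus the action of $O_F$ allows one to go past the Katz--Lubin bound, up to the point where the Hasse invariant ceases to carry information.

\begin{bigtheo}
Suppose that $F\neq\Qp$. Then $ha(G)<1$ if and only if $G[p]$ contains an $O_F$-stable finite flat subgroup $C$ of height $\dim G$ with $\deg C^D<1$. In that case $C$ is unique, its geometric points form a free $O_F/p$-module, it reduces to the kernel of the Frobenius modulo $p^{1-ha(G)}$, and
$$\deg C^D=ha(G).$$
\end{bigtheo}

The theorem fails if $F=\Qp$, and also if the condition on the signature is dropped (Remark \ref{counter}). We describe the partial degrees here only for totally ramified $F$. The primitive Hasse invariants are then elements $hasse(G),m^{[2]}(G),\dots,m^{[e]}(G)$ of $[0,1/e]$, which we denote by $w_1,\dots,w_e$.

\begin{bigtheo}
Suppose that $F$ is totally ramified of degree $e\geq2$. Then
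$$ha(G)=\min\Big(1,\ \sum_{j=1}^e\big(e+(p-1)(j-1)\big)w_j\Big).$$
If $ha(G)<1$, then for $1\leq j,k\leq e$
$$\deg^{[j]}C[\pi]^D=w_j,\qquad \deg\big(C[\pi^k]/C[\pi^{k-1}]\big)^D=\sum_{l\leq e+1-k}w_l+p\sum_{l>e+1-k}w_l.$$
If $ha(G)<1-\frac{p-1}{pe}$, the primitive Hasse invariants of $G/C[\pi]$ are $(pw_e,w_1,\dots,w_{e-1})$, and this bound is optimal.
\end{bigtheo}

In \cite{Bi} the first formula is obtained only after truncation at $1/e$. The last assertion is proved there for $ha(G)<1/(pe)$, assuming that $G/C$ also has a canonical subgroup.

One may ask instead for a condition on the whole vector $w=(w_1,\dots,w_e)$. Among the $O_F$-stable subgroups of $G[\pi]$ of height $\dim G/e$, call one \emph{dominant} if each of its partial degrees exceeds the corresponding degree of every other one. Iterating gives dominant subgroups of $G[\pi^n]$ (Definition \ref{defdom}). Set $Tw=(pw_e,w_1,\dots,w_{e-1})$, and let $\cU$ be the region
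$$w_1+w_2<\frac1e,\quad\dots,\quad w_{e-1}+w_e<\frac1e,\qquad w_e+\frac{w_1}{p}<\frac1e.$$

\begin{bigtheo}
If $T^{n-1}w\in\cU$, then $G[\pi^n]$ has a dominant subgroup, and the duals of its graded pieces have partial degrees $w,Tw,\dots,T^{n-1}w$. When $G$ has $O_F$-height $2$, the condition is also necessary. In larger height, no weaker condition on $w$ is sufficient.
\end{bigtheo}

For unramified $F$ and $O_F$-height $2$, the analogue of $\cU$ is the region found by Goren and Kassaei \cite{GK}, and the first theorem is essentially a consequence of their work. Tian \cite{Ti} and Hattori \cite{Ha3} recovered that region with Breuil--Kisin modules, and our fixed point argument follows the method of \cite{Ha1}. Sasaki \cite{Sa} introduced and studied partial degrees on ramified Hilbert modular varieties, and we claim no novelty for the case of height $2$ and level $\pi$. For non-parallel signatures and unramified $F$, which we do not consider, see \cite{He}, \cite{Bi2} and \cite{Na}.

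The main content of the paper is the ramified case of the first two theorems. They do not follow from the third, because $ha(G)<1$ does not imply $T^{e-1}w\in\cU$. The partial degrees of $(C[\pi^k]/C[\pi^{k-1}])^D$ can then differ from $T^{k-1}w$. We show by a pigeonhole argument that their sum is nevertheless the expected one (Proposition \ref{cone}). This is enough to construct $C$ one step at a time.

The paper has three sections. The first computes the total Hasse invariant from the primitive ones. The second expresses primitive Hasse invariants and partial degrees in terms of semilinear algebra. The third constructs the dominant subgroups, and then the canonical subgroup.

\section*{Notations}

Let $F/\Qp$ be finite, with ramification index $e$, residue degree $f$, uniformizer $\pi$ and maximal unramified subextension $F^{ur}$. Let $K$ be a complete valued extension of $\Qp$ containing the Galois closure of $F$, with $v(p)=1$. The embeddings of $F^{ur}$ in $K$ are $\tau_i$, $i\in\mathbb Z/f$, where $\tau_{i+1}$ is the composite of $\tau_i$ with the Frobenius. We order the embeddings $\sigma_{i,1},\dots,\sigma_{i,e}$ of $F$ above $\tau_i$, and put $\pi_{i,j}=\sigma_{i,j}(\pi)$. In a valuation ring, $\m_\alpha$ is the ideal $\{v\geq\alpha\}$. An equality $a=b$ \emph{in} $[0,r]$ means $\min(a,r)=\min(b,r)$.

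Throughout, $G$ is a $p$-divisible group over $O_K$ of height $efh$, with an action of $O_F$ subject to the following condition.

\begin{hypo}
The module $\omega_G\otimes_{O_K}K$ is free of some rank $d$ over $K\otimes_{\Qp}F$.
\end{hypo}

We assume $0<d<h$, since otherwise $G$ is \'etale or multiplicative. We now recall the definitions of \cite{Bi}. The $\tau_i$-part $\omega_i$ of $\omega_G$ has a unique $O_F$-stable filtration $0=\omega_i^{[0]}\subset\dots\subset\omega_i^{[e]}=\omega_i$ such that $\gr_{i,j}=\omega_i^{[j]}/\omega_i^{[j-1]}$ is free of rank $d$ over $O_K$, with $O_F$ acting through $\sigma_{i,j}$. It is functorial in $G$. Let $\cE=\bigoplus\cE_i\supset\omega_G$ be the contravariant Dieudonn\'e crystal evaluated at $O_K$. The module $\cE_i/p$ is free over $(O_K/p)[X]/X^e$, where $X$ acts as $\pi$. The Verschiebung is a map $V:\cE_i/p\to(\omega_{i-1}/p)^{(p)}$, and $ha_i(G)\in[0,1]$ is the truncated valuation of the determinant of its restriction to $\omega_i/p$. Thus $ha(G)=\min(1,\sum_iha_i(G))$.

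Modulo $\m_{1/e}$, multiplication by $\pi$ induces maps $\gr_{i,j}\to\gr_{i,j-1}$ for $j\geq2$, and $X^{e-1}z\mapsto Vz$ defines a map $Hasse_i:\gr_{i,1}\to\gr_{i-1,e}^{(p)}$. The valuations of their determinants, truncated at $1/e$, are the \emph{primitive Hasse invariants}
$$w_{i,j}(G)=m_i^{[j]}(G)\quad(j\geq2),\qquad w_{i,1}(G)=hasse_i(G).$$

Let $S$ be the set of the $ef$ pairs $s=(i,j)$. We order it cyclically: $(i,j)$ is followed by $(i,j+1)$ if $j<e$, and $(i,e)$ by $(i+1,1)$. Put $n_s=p$ if $j=1$, and $n_s=1$ otherwise. For $w\in\mathbb R_{\geq0}^S$ set
$$(Tw)_s=n_sw_{s-1},\qquad |w|_i=\sum_jw_{i,j},\qquad|w|=\sum_sw_s.$$
With $w=w(G)$, define
$$\tha_i^{[j]}(G)=|T^{e-j}w|_i=\sum_{l\leq j}w_{i,l}+p\sum_{l>j}w_{i-1,l},\qquad \tha_i(G)=\sum_{j=1}^e\tha_i^{[j]}(G).$$
The partial Hasse invariant $ha_i^{[j]}(G)$ of \cite[Proposition 1.10]{Bi} is the truncation of $\tha_i^{[j]}(G)$ at $1/e$. Finally put
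\begin{equation}\label{total}
\tha(G)=\sum_i\tha_i(G)=\sum_{i,j}\big(e+(p-1)(j-1)\big)w_{i,j}\ \geq\ e|w|.
\end{equation}

A \emph{subgroup} is always finite flat and $O_F$-stable. We write $H[\pi^k]$ for the schematic closure of the $\pi^k$-torsion of the generic fiber of $H$. We say that $H$ is \emph{free of level $n$} if $H(\overline K)\simeq(O_F/\pi^n)^d$. The partial degree $\deg_sH=\deg_i^{[j]}H$ is the valuation of the determinant of $\gr_s(G/H)\to\gr_s(G)$. If $H$ has height $fr$, we set
$$\delta_s(H)=r/e-\deg_sH.$$
By \cite[Proposition 2.7]{Bi}, $\delta_s(H)=\deg_i^{[j]}H^D$, so that $|\delta(H)|_i=\deg_iH^D$ and $|\delta(H)|=\deg H^D$. All these degrees are additive. The total degree does not decrease along a morphism which is injective on generic fibers \cite{Fa1}.

These invariants are unchanged by extension of $K$ and by Galois conjugation over $K$. The subgroups that we construct are characterized by their degrees, so they descend to $O_K$. \emph{We therefore assume in all proofs that $K$ is algebraically closed.}

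\section{The total Hasse invariant}

The Verschiebung is triangular for the filtration $\omega_i^{[\bullet]}$ only modulo $\m_{1/e}$. We show that the formula suggested by this triangular shape remains true up to $1$.

\begin{theo}\label{hasse}
One has $ha(G)=\min(1,\tha(G))$. If $ha(G)<1$, then $ha_i(G)=\tha_i(G)$ for all $i$.
\end{theo}

There is nothing to prove if $e=1$, so we assume $e\geq2$ in this section. Put $R=O_K/p$.

\subsection{The matrix of the Verschiebung}

Choose bases of the $\omega_i$ adapted to the filtrations, and divide matrices into blocks of size $d$. Let $Z_i$ be the matrix of $\pi$ on $\omega_i/p$. It is block upper triangular, with scalar diagonal blocks $\pi_{i,j}$. For $j\geq2$ let $\mu_{i,j}$ be its block $(j-1,j)$. The matrix of $\pi$ on $(\omega_{i-1}/p)^{(p)}$ is $Y_i=Z_{i-1}^{(p)}$, obtained by raising all entries to the power $p$.

\begin{lemm}
There is a matrix $W_i$ over $R$ such that the matrix of $V$ on $\omega_i/p$ is
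\begin{equation}\label{V}
V_i=\sum_{k=0}^{e-1}Y_i^kW_iZ_i^{e-1-k},
\end{equation}
and whose block $(e,1)$, denoted $\mu_{i,1}$, reduces to $Hasse_i$ modulo $\m_{1/e}$.
\end{lemm}

\begin{proof}
Write $\cE_i/p=\cE^0\otimes_RR[X]/X^e$, and let $c:\cE_i/p\to\cE^0$ extract the coefficient of $X^{e-1}$. Every $y$ equals $\sum_kX^kc(X^{e-1-k}y)$. Hence the matrix $W_i$ of $V\circ c$ on $\omega_i/p$ satisfies \eqref{V}. If $y\in\omega_i^{[1]}$, then $y\equiv X^{e-1}c(y)$ modulo $\m_{1/e}$, which gives the second assertion.
\end{proof}

\subsection{Computation of the determinant}

The plan is to make the matrices $\mu_s$ generic, compute $\det V_i$ after inverting them, and then specialize.

\begin{proof}[Proof of Theorem \ref{hasse}]
Write $\mu_s=P_s\diag(a_{s,1},\dots,a_{s,d})P_s'$, with $P_s,P_s'\in GL_d(R)$ and non-zero $a_{s,k}\in O_K$. Put $\hat w_s=\sum_kv(a_{s,k})$, so that $w_s(G)=\min(1/e,\hat w_s)$. Replace each $a_{s,k}$ by an indeterminate $t_{s,k}$, and keep all the other blocks of $Z_i$ and $W_i$. Define $Y_i=Z_{i-1}^{(p)}$ and $V_i$ as before. These are now matrices over $R[t]$, which specialize to the original ones at $t=a$.

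Since $\pi$ is a root of an Eisenstein polynomial, we have $\prod_j(X-\pi_{i,j})=X^e$ in $R[X]$, and hence also $\prod_j(X-\pi_{i-1,j}^p)=X^e$. By triangularity the new matrices still satisfy $Z_i^e=Y_i^e=0$. It follows that $Y_iV_i=V_iZ_i$.

Fix $\lambda\in(0,1]$ with $\lambda|\hat w|<1/e$. On $\Lambda=R[t^{\pm1}]$ define
$$\nu\Big(\sum c_{\mathbf k}t^{\mathbf k}\Big)=\min_{c_{\mathbf k}\neq0}\big(v(c_{\mathbf k})+\lambda v(a^{\mathbf k})\big).$$
Then $\nu(x+y)\geq\min(\nu(x),\nu(y))$, $\nu(xy)\geq\nu(x)+\nu(y)$, and $\nu\geq0$ on $R[t]$. Let $\varpi\in R$ have valuation $1/e$, and let $J=\{x\in\varpi\Lambda:\nu(x)>0\}$. The set $J$ is stable under sums and products, and consists of nilpotent elements. So $1+J$ is a group. We write $x\sim y$ if $x\in y(1+J)$.

Fix $i$ and drop it from the notation. Put $\mu_j=\mu_{i,j}$ and $\mu_j'=\mu_{i-1,j}^{(p)}$. The entries of their inverses satisfy
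\begin{equation}\label{inv}
\nu(\mu_j^{-1})\geq-\lambda\hat w_{i,j},\qquad\nu(\mu_j'^{-1})\geq-p\lambda\hat w_{i-1,j}.
\end{equation}
Let $\iota:\Lambda^d\to\Lambda^{ed}$ be the inclusion of the last block. Let $Q_Z$ be the matrix whose $j$-th block column is $\prod_{l>j}(Z-\pi_{i,l})\iota$. It is block upper triangular, and its $j$-th diagonal block is congruent to $\mu_{j+1}\cdots\mu_e$ modulo $\varpi R[t]$. Define $Q_Y$ similarly; there the congruence holds modulo $\varpi^pR[t]$. By \eqref{inv} and the choice of $\lambda$,
$$\det Q_Z\sim\prod_j(\det\mu_j)^{j-1},\qquad\det Q_Y\sim\prod_j(\det\mu_j')^{j-1}.$$
In particular $\Lambda^{ed}$ is free over $\Lambda[X]/X^e$ with basis $\iota$, whether $X$ acts by $Z$ or by $Y$. The map $V$ is linear from the first structure to the second. If $\overline V$ is its $d\times d$ matrix modulo $X$, then
$$\det V=\det Q_Y\cdot(\det\overline V)^e\cdot(\det Q_Z)^{-1}.$$

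To compute $\overline V$, let $z$ be the last block column of $Z^{e-1}$ and let $y=(y_1,\dots,y_e)$ be the first block row of $Y^{e-1}$. We have $Y^{e-1}\iota\overline V=Y^{e-1}V\iota=Y^{e-1}Wz$, hence $y_e\overline V=yWz$. Put $\alpha=\mu_2\cdots\mu_e$ and $\beta=\mu_2'\cdots\mu_e'$. The column $z$ is congruent to $(\alpha,0,\dots,0)$ modulo $\varpi$, and the row $y$ to $(0,\dots,0,\beta)$ modulo $\varpi^p$. So there are matrices $A_1,A_2,A_3$ over $R[t]$ with
$$(\beta\mu_1)^{-1}\,yWz\,\alpha^{-1}=1+\varpi\mu_1^{-1}A_1\alpha^{-1}+\varpi^p(\beta\mu_1)^{-1}\big(A_2+\varpi A_3\alpha^{-1}\big).$$
By \eqref{inv}, the last two terms have entries in $J$. Likewise $\det y_e\sim\det\beta$. Thus $\det\overline V\sim\det(\mu_1\cdots\mu_e)$, and
$$\det V_i\sim\Pi_i:=\prod_{j=1}^e(\det\mu_{i,j})^{e+1-j}(\det\mu_{i-1,j})^{p(j-1)}.$$

The element $\Pi_i$ is a monomial with unit coefficient, and $\nu(\Pi_i)=\lambda\hat h_i$, where
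$$\hat h_i=\sum_j\big((e+1-j)\hat w_{i,j}+p(j-1)\hat w_{i-1,j}\big).$$
So $\det V_i-\Pi_i$ is a \emph{polynomial} with $\nu>\lambda\hat h_i$. Since $\lambda\leq1$, each of its terms specializes at $t=a$ to zero or to an element of valuation $>\lambda\hat h_i$. Therefore
$$ha_i(G)\geq\min(1,\lambda\hat h_i),\quad\text{with equality if }\lambda=1.$$

If $\tha(G)<1$, then $|w(G)|<1/e$ by \eqref{total}. Hence $\hat w=w(G)$, we may take $\lambda=1$, and $ha_i(G)=\hat h_i=\tha_i(G)$. If $\tha(G)\geq1$, then $\hat h=\sum_i\hat h_i$ satisfies $\hat h\geq1$ and $\hat h\geq e|\hat w|$. Every $\lambda<1/\hat h$ is then allowed, and gives $\sum_iha_i(G)\geq\lambda\hat h$. So $ha(G)=1$.
\end{proof}

\section{Partial degrees and stable lines}

\subsection{Factorization of the Frobenius}

Let $\cO$ be the ring of integers of the tilt $K^\flat$, with the valuation for which $\cO/\m_1=O_K/p$ preserves valuations. Let $A=W(\cO)$, with Frobenius $\varphi$, and let $\xi$ generate the kernel of Fontaine's map $A\to O_K$. We use the following classification, valid for all $p$ (\cite[Theorem 17.5.2]{SW}; see also \cite{La} and \cite[Section 4]{ALB}). We state it in contravariant form, with the Frobenius normalized as in \cite{La}.

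\begin{theo}\label{BKF}
There is an additive antiequivalence $G\mapsto M(G)$ from $p$-divisible groups over $O_K$ to finite free $A$-modules $M$ with a linear map $\Phi:\varphi^*M\to M$ whose cokernel is killed by $\xi$. The Dieudonn\'e crystal of $G\otimes O_K/p$ evaluated at $A_{cris}$, with its Frobenius, is functorially $(\varphi^*M,\varphi^*\Phi)\otimes_AA_{cris}$. The submodule $\omega_G$ of $\cE=\varphi^*M/\xi$ is the image of $\Psi=\xi\Phi^{-1}$.
\end{theo}

In particular $\Psi$ identifies the cokernel of $\Phi$ with $\omega_G$. Over $A_{cris}$ the Verschiebung is $\varphi^*\Psi$ times the unit $p/\varphi(\xi)$. So, up to a unit, $V:\cE/p\to(\omega_G/p)^{(p)}$ is the Frobenius twist of the projection $M/(p,\xi)\to\omega_G/p$.

We now split $\Phi$ into $e$ steps, as is customary for splitting models (compare \cite{RX}, \cite{BH}). The ring $A_i=A\otimes_{O_{F^{ur}},\tau_i}O_F$ is local and $\pi$-adically complete, with $A_i/\pi=\cO$. We have $M(G)=\bigoplus M_i$ and $\Phi:\varphi^*M_{i-1}\to M_i$. Multiplication by $\pi^{e-1}$ embeds $M_i/\pi$ in $M_i/p$, so $M_i/\pi$ is free over $\cO$. Hence $M_i$ is free over $A_i$. Its rank is $h$, because $\Phi$ is injective.

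For $s=(i,j)$, choose a compatible system $\pi_s^\flat\in\cO$ of $p$-power roots of $\pi_{i,j}$, and put $\xi_s=\pi-[\pi_s^\flat]\in A_i$. The image of $\xi_s$ in $A_i/\xi=O_K[X]/\prod_j(X-\pi_{i,j})$ is $X-\pi_{i,j}$. So $\xi$ divides $\prod_j\xi_{i,j}$, and the quotient is a unit, as one sees modulo $\pi$. It follows that $A_i/\xi_s=O_K$ and $A_i/(\pi,\xi_s)=O_K/\m_{1/e}$.

Let $M_s\subset M_i$ be the preimage of $\omega_i^{[j]}$, so that $M_{i,e}=M_i$. Let
$$\phi_s:\varphi_s^*M_{s-1}\to M_s$$
be $\Phi$ if $j=1$ (with $\varphi_s=\varphi$), and the inclusion if $j\geq2$ (with $\varphi_s=\mathrm{id}$). It is injective, with cokernel $\gr_s\simeq(A_i/\xi_s)^d$.

\begin{prop}\label{chain}
The $M_s$ are free of rank $h$, and have bases in which
$$\phi_s=\diag(1_{h-d},\,\xi_s1_d)\,U_s,\qquad U_s\in GL_h(A_i).$$
Every family $(U_s)$ arises from a group $G$ satisfying \emph{(H)}. If $a_s$ is the upper left block of size $h-d$ of $U_s$ modulo $\pi$, then $w_s(G)=v(\det a_s)$ in $[0,1/e]$.
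\end{prop}

\begin{proof}
Suppose that $M_s$ is free, as is the case for $j=e$. Lift a basis of $M_s/\xi_s$ whose first $h-d$ vectors span the kernel of the surjection onto $\gr_s$. The image of $\phi_s$ is then the image of $\diag(1,\xi_s)$, which is free. The first assertion follows by descending induction on $j$. Conversely, given the $U_s$, the cokernel of $\phi_{i,e}\cdots\phi_{i,1}$ is killed by $\xi$ and is filtered by the modules $(A_i/\xi_{i,j})^d$. So Theorem \ref{BKF} gives the second assertion.

Put $\psi_s=\xi_s\phi_s^{-1}=U_s^{-1}\diag(\xi_s,1)$. Modulo $(\pi,\xi_s)$ it induces a map $\gr_s\to\varphi_s^*\gr_{s-1}$, whose matrix is the lower right block of size $d$ of $U_s^{-1}$. By Jacobi's identity on complementary minors, its determinant is $\det a_s$ up to a unit. For $j\geq2$ this map is multiplication by $\pi-\pi_{i,j}$, so it is the map defining $m_i^{[j]}(G)$. For $j=1$ and $y\in M_s$, the element of $\omega_i^{[1]}\subset\cE_i$ defined by $y$ is $\Psi(y)$. Up to a unit this is $\xi_{i,2}\cdots\xi_{i,e}\psi_s(y)$, which is $X^{e-1}\psi_s(y)$ modulo $\m_{1/e}$. By the above description of $V$, our map is $Hasse_i$ up to a unit.
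\end{proof}

Put $N_s=M_s/\pi$. We view $\phi_s$ as an injective map $N_{s-1}\to N_s$, semilinear for $a\mapsto a^{n_s}$. Its determinant has valuation $d/e$.

\begin{prop}\label{sub}
The rule $L_s=M_s(G/H)/\pi M_s(G)$ is an inclusion-reversing bijection between subgroups $H\subset G[\pi]$ and families of direct summands $L_s\subset N_s$ with $\phi_s(L_{s-1})\subset L_s$. If $H$ has height $fr$, then $L_s$ has corank $r$, and $\deg_sH$ is the valuation of the determinant of $\phi_s:N_{s-1}/L_{s-1}\to N_s/L_s$.
\end{prop}

\begin{proof}
Let $M_s'=M_s(G/H)$. By functoriality $\pi M_s\subset M_s'\subset M_s$. Multiplication by $\pi$ embeds $M_s/M_s'$ in $M_s'/\pi$, so $L_s$ is a direct summand. Its rank does not depend on $s$, since the $\phi_s$ are injective. Base change to the Witt vectors of the residue field, where $M$ becomes the classical Dieudonn\'e module up to a twist, shows that the corank is $r$.

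Conversely, given $(L_s)$, let $M'\subset M(G)$ be the preimage of $\bigoplus_iL_{i,e}$. It is free and stable under $\Phi$. It is stable under $\Psi$ because the $L_{i,e}$ are saturated and all have the same rank. So $M'$ defines an isogeny from $G$ through which $\pi$ factors. These constructions are mutually inverse, as the $L_{i,e}$ determine all the $L_s$.

Finally, the snake lemma identifies the cokernel of $\gr_s(G/H)\to\gr_s(G)$ with the cokernel of $\phi_s$ on $N_s/L_s$. This is a module over $O_K/\m_{1/e}=\cO/\m_{1/e}$, and its elementary divisors have the same valuations over $O_K$ as over $\cO$.
\end{proof}

\subsection{Stable lines}

For a vector $x$ in a finite free $\cO$-module, $v(x)$ is the least valuation of its coordinates, and $x$ is \emph{primitive} if $v(x)=0$. For primitive $x,y$ put $\langle x,y\rangle=v(x\wedge y)$. Thus $\langle x,y\rangle\geq g$ means that $x$ is congruent to a unit multiple of $y$ modulo $\m_g$. The function $p^{-\langle x,y\rangle}$ is a complete ultrametric distance on the projective space.

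\begin{defi}
A \emph{cycle} is a cyclically indexed finite family of injective maps $B_s:E_{s-1}\to E_s$ between finite free $\cO$-modules, semilinear for $a\mapsto a^{n_s}$ with $n_s\in\{1,p\}$, together with real numbers $g_s>0$, primitive vectors $u_s\in E_s$ and surjective semilinear forms $\eta_s:E_{s-1}\to\cO$ such that
$$B_s(x)\equiv\eta_s(x)u_s\pmod{\m_{g_s}}.$$
Its \emph{angles} are the numbers $\theta_s=\min(g_s,v(\eta_s(u_{s-1})))$.

A \emph{stable line} $x$ is a family of primitive vectors $x_s$, taken up to units, with $B_sx_{s-1}=\lambda_sx_s$. We put $\delta_s(x)=v(\lambda_s)$. A \emph{stable form} $\chi$ is a family of surjective linear forms $\chi_s:E_s\to\cO$ with $\chi_s(B_sx)=\kappa_s\chi_{s-1}(x)^{n_s}$ for all $x$. We put $\delta_s(\chi)=v(\kappa_s)$.
\end{defi}

If $x,x'$ are primitive and $B_sx=\lambda x'$, the defining congruence gives
\begin{equation}\label{vec}
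v(\eta_s(x))=v(\lambda)\ \text{ in }[0,g_s],\qquad\langle x',u_s\rangle\geq g_s-v(\lambda).
\end{equation}
For a stable form it gives
\begin{equation}\label{form}
\chi_s(u_s)\,\eta_s\equiv\kappa_s\chi_{s-1}^{n_s}\pmod{\m_{g_s}},\qquad\text{hence}\quad v(\chi_s(u_s))=\delta_s(\chi)\ \text{ in }[0,g_s].
\end{equation}
The second part of the next lemma is the contraction argument of \cite{Ha1} in an abstract form. It is also an ultrametric analogue of the avalanche principle of \cite{GS}.

\begin{lemm}\label{cyc}
Consider a cycle.
\begin{enumerate}
\item Let $x$ be a stable line and $s$ an index with $\delta_s(x)<g_s$ and $\delta_{s-1}(x)+\delta_s(x)/n_s<g_{s-1}$. Then $\theta_s=\delta_s(x)$.
\item Suppose that $\theta_s+\theta_{s+1}/n_{s+1}<g_s$ for all $s$. Then there is a stable line $x$ with $\delta_s(x)=\theta_s$ for all $s$. Every other stable line $y$ satisfies $\delta_s(y)\geq g_s-\theta_{s+1}/n_{s+1}>\theta_s$ for all $s$. If the $B_s$ are scalar multiples of $r$-th exterior powers, the $x_s$ are decomposable.
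\item Let $\chi$ be a stable form with $\delta_s(\chi)+n_s\delta_{s-1}(\chi)<g_s$ for all $s$. Then $\theta_s=n_s\delta_{s-1}(\chi)$, the hypothesis of \emph{(2)} holds, and the line of \emph{(2)} satisfies $\chi_s(x_s)\neq0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By \eqref{vec}, $v(\eta_s(x_{s-1}))=\delta_s(x)<n_s\langle x_{s-1},u_{s-1}\rangle$. So $\eta_s(u_{s-1})$ has valuation $\delta_s(x)$.

(2) Put $\beta_s=\theta_{s+1}/n_{s+1}$ and $\epsilon=\min_s(g_s-\theta_s-\beta_s)>0$. The ball $\Omega_s=\{x:\langle x,u_s\rangle>\beta_s\}$ is closed in the projective space of $E_s$, since the distance is ultrametric. For $x\in\Omega_{s-1}$ we have $v(\eta_s(x))=\theta_s$. So $B_sx=\lambda x'$ with $v(\lambda)=\theta_s$ and $x'\in\Omega_s$, by \eqref{vec}. The $2\times2$ minors of $B_s$ lie in $\m_{g_s}$. For $x,y\in\Omega_{s-1}$ we therefore have
$$\langle x',y'\rangle-\beta_s\ \geq\ g_s+n_s\langle x,y\rangle-2\theta_s-\beta_s\ \geq\ \epsilon+n_s\big(\langle x,y\rangle-\beta_{s-1}\big).$$
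The last bracket is positive. So one turn around the cycle is a strict contraction of $\Omega_s$, and its unique fixed point gives $x$. If a stable line $y$ has $\delta_s(y)<g_s-\beta_s$ for one $s$, then $y_s\in\Omega_s$ by \eqref{vec}, and $y=x$.

For the last claim, take a decomposable basis vector $z$ such that $\eta_s(z)$ is a unit. Then $B_sz\in\Omega_s$. Its iterates are decomposable and converge to $x_s$, and the Grassmannian is closed.

(3) Evaluate the congruence \eqref{form} at $u_{s-1}$. The right side has valuation $\delta_s(\chi)+n_s\delta_{s-1}(\chi)<g_s$, and $v(\chi_s(u_s))=\delta_s(\chi)$. This gives $\theta_s$, and the hypothesis of (2) follows. Finally $\langle x_s,u_s\rangle>\beta_s=v(\chi_s(u_s))$, so $\chi_s(x_s)\neq0$.
\end{proof}

\subsection{The cycle of a $p$-divisible group}\label{dico}

For $s\in S$ put $E_s(G)=\bigwedge^{h-d}N_s$ and $B_s=\bigwedge^{h-d}\phi_s$. In the bases of Proposition \ref{chain}, let $u_s$ be the product of the first $h-d$ basis vectors, and let $\eta_s$ be the $u_s$-coordinate of the semilinear map $\bigwedge^{h-d}U_s$. This is a cycle with $g_s=1/e$. As $\eta_s(u_{s-1})=\det a_s$, \emph{its angles are the $w_s(G)$}.

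By Proposition \ref{sub}, the subgroups $H\subset G[\pi]$ of height $fd$ correspond to the decomposable stable lines $x$, through $\cO x_s=\bigwedge^{h-d}L_s$. Moreover
$$\delta_s(x)=d/e-\deg_sH=\delta_s(H).$$

\begin{lemm}\label{quot}
A subgroup $H\subset G[\pi]$ of height $fd$ defines a stable form $\chi$ on the cycle of $G/H$, with $\delta(\chi)=\delta(H)$. Let $H'/H\subset(G/H)[\pi]$ have height $fd$ and stable line $x'$. Then $H'$ is free of level $2$ if and only if $\chi_s(x_s')\neq0$ for one, equivalently all, $s$.
\end{lemm}

\begin{proof}
The surjections $N_s(G/H)\to L_s$ commute with the $\phi_s$. Their exterior powers $E_s(G/H)\to\cO x_s$ define $\chi$. The kernels $\pi M_s(G)/\pi M_s(G/H)$ of these surjections are the summands attached to $G[\pi]/H$. So $\chi_s(x_s')\neq0$ means that the summands attached to $G[\pi]/H$ and $H'/H$ span $N_s(G/H)$ over $K^\flat$. By Proposition \ref{sub}, this says that the generic fibers of these two subgroups meet trivially, that is, $H'[\pi]=H$.
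\end{proof}

We will use this as follows. Let $0=C_0\subset\dots\subset C_n$ be subgroups whose successive quotients have height $fd$ and are killed by $\pi$. If each $C_{k+1}/C_{k-1}$ is free of level $2$, then $\pi:C_{k+1}/C_k\to C_k/C_{k-1}$ is bijective on points. Hence $C_n$ is free of level $n$, and $C_k=C_n[\pi^k]$.

\section{The canonical subgroup}

\subsection{Dominant subgroups}

Define
$$\cU=\big\{w\in\mathbb R_{\geq0}^S:\ w_s+w_{s+1}/n_{s+1}<1/e\text{ for all }s\big\}.$$
The condition $Tw\in\cU$ reads $w_s+n_sw_{s-1}<1/e$ for all $s$, and implies $w\in\cU$. If $F\neq\Qp$, then $s\neq s+1$, so that
\begin{equation}\label{small}
|w|<1/e\ \Longrightarrow\ w\in\cU.
\end{equation}

\begin{defi}\label{defdom}
A subgroup $C\subset G[\pi]$ of height $fd$ is \emph{dominant} if $\deg_sC>\deg_sH$ for all $s\in S$ and all other subgroups $H\subset G[\pi]$ of height $fd$, over any extension of $K$. A subgroup $C$ is \emph{dominant of level $n$} if it is free of level $n$ and $C[\pi^k]/C[\pi^{k-1}]$ is dominant in $G/C[\pi^{k-1}]$ for $1\leq k\leq n$.
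\end{defi}

There is at most one dominant subgroup of each level.

\begin{theo}\label{dom}
Let $n\geq1$ and $w=w(G)$.
\begin{enumerate}
\item If $T^{n-1}w\in\cU$, then $G$ has a dominant subgroup $C$ of level $n$, and for $1\leq k\leq n$
$$\delta\big(C[\pi^k]/C[\pi^{k-1}]\big)=w\big(G/C[\pi^{k-1}]\big)=T^{k-1}w.$$
\item If $H\subset G[\pi]$ has height $fd$ and $\delta(H)\in\cU$, then $\delta(H)=w$ and $H$ is dominant.
\item If $h=2$ and $G$ has a dominant subgroup of level $n$, then $T^{n-1}w\in\cU$.
\item For all $0<d<h$ and all $w'\in(\mathbb Q\cap[0,1/e])^S$ with $T^{n-1}w'\notin\cU$, there is a group over $O_{\mathbb C_p}$ with invariants $(h,d,w')$ which has no dominant subgroup of level $n$.
\end{enumerate}
\end{theo}

\begin{proof}
By Section \ref{dico}, Lemma \ref{cyc}(2) gives (1) for $n=1$. Together with Lemma \ref{cyc}(1) it gives (2). Let $C_1$ be the dominant subgroup, and suppose $Tw\in\cU$. Lemma \ref{cyc}(3) applies to the stable form that $C_1$ defines on the cycle of $G/C_1$. It shows that $w(G/C_1)=Tw$. By Lemma \ref{quot}, the preimage in $G$ of the dominant subgroup of $G/C_1$ is free of level $2$. Assertion (1) follows by induction.

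For (3), first let $n=1$. Let $x$ be the stable line of the dominant subgroup, and $y$ that of another subgroup of height $f$. Then $\delta_s(x)<\delta_s(y)\leq1/e$. Put $\alpha_s=\langle x_s,y_s\rangle<\infty$. Since $E_s=N_s$ has rank $2$, taking determinants gives
$$\delta_s(x)+\delta_s(y)+\alpha_s=1/e+n_s\alpha_{s-1}.$$
By \eqref{vec}, $\alpha_s\geq1/e-\delta_s(y)$, so $n_s\alpha_{s-1}\geq\delta_s(x)$. A strict inequality would force $v(B_sy_{s-1})=v(B_sx_{s-1})$, which is false. Hence both inequalities are equalities for all $s$, and
$$\delta_s(x)+\delta_{s+1}(x)/n_{s+1}=\delta_s(x)+\alpha_s=\delta_s(x)+1/e-\delta_s(y)<1/e.$$
By (2), $w=\delta(x)\in\cU$.

Now let $n\geq2$, and let $C_1$ be the dominant subgroup of level one. By induction, $w''=w(G/C_1)$ satisfies $T^{n-2}w''\in\cU$, and so $w''\in\cU$. By freeness, $H=G[\pi]/C_1$ is not the dominant subgroup of $G/C_1$. As $\delta_s(H)=1/e-w_s$, Lemma \ref{cyc}(2) gives $Tw\leq w''$ coordinatewise. So $Tw\in\cU$, and $w''=Tw$ by (1). This proves (3).

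For (4), apply Proposition \ref{chain} to $U_s=\left(\begin{smallmatrix}[a_s]&1\\1&0\end{smallmatrix}\right)$ with $v(a_s)=w_s'$. We get a group $G_0$ with $(h,d)=(2,1)$ and invariants $w'$. Let
$$G=G^m\times G_0\times(F/O_F)^{h-d-1},\qquad G^m=(\mu_{p^\infty}\otimes O_F)^{d-1}.$$
Then $w(G)=w'$. Let $C\subset G[\pi]$ be dominant. Let $H^m\subset G^m$ and $H_0\subset G_0$ be the closures of the first two graded pieces of $C(K)$ for the filtration $G^m\subset G^m\times G_0\subset G$. Then $\deg C\leq\deg H^m+\deg H_0$. This is at most $f(d-1)=\deg G^m[\pi]$, unless $H^m=G^m[\pi]$ and $H_0$ has height $f$. In every case $\deg C\leq\deg(G^m[\pi]\times H)$ for some $H\subset G_0[\pi]$ of height $f$. Hence $C=G^m[\pi]\times H$, and $H$ is dominant. By induction, a dominant subgroup of level $n$ of $G$ would give one of $G_0$, contradicting (3).
\end{proof}

\subsection{The canonical subgroup and its partial degrees}

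Our main result is the following.

\begin{theo}\label{main}
Suppose that $F\neq\Qp$ and that $G$ satisfies \emph{(H)}. The following are equivalent.
\begin{enumerate}
\item[(i)] $ha(G)<1$.
\item[(ii)] There is a subgroup $C\subset G[p]$ of height $\dim G$ with $\deg C^D<1$.
\end{enumerate}
If they hold, $C$ is unique. It is free of level $e$, and it coincides with the kernel of the Frobenius over $O_K/\m_{1-ha(G)}$. The subgroup $C[\pi]$ is dominant. For all $i$ and all $1\leq j,k\leq e$,
$$\deg_iC^D=ha_i(G),\qquad\deg_i^{[j]}C[\pi]^D=w_{i,j}(G),\qquad\deg_i\big(C[\pi^k]/C[\pi^{k-1}]\big)^D=\tha_i^{[e+1-k]}(G).$$
\end{theo}

We call $C$ the \emph{canonical subgroup}. The theorem is proved in the next subsection. We first deduce the behavior of the invariants under quotients.

\begin{coro}\label{cor}
Suppose that $F\neq\Qp$, and put $w=w(G)$.
\begin{enumerate}
\item If $ha(G)<b:=1-\frac{p-1}{pe}$, then $w(G/C[\pi])=Tw$. In particular
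$$\tha_i^{[1]}(G/C[\pi])=p\cdot\tha_{i-1}^{[e]}(G),\qquad\tha_i^{[j]}(G/C[\pi])=\tha_i^{[j-1]}(G)\quad(j\geq2).$$
For no $F$ can the constant $b$ be increased.
\item If $ha(G)<1/p$, then $\delta(C[\pi^k]/C[\pi^{k-1}])=T^{k-1}w$ and $w(G/C[\pi^k])=T^kw$ for $1\leq k\leq e$. Moreover $ha_i(G/C)=p\cdot ha_{i-1}(G)$.
\item If $ha(G)<1/p^{n-1}$, the canonical subgroup can be iterated $n$ times. The resulting subgroup of $G[p^n]$ is free of level $ne$, and its dual has degree $\frac{p^n-1}{p-1}ha(G)$.
\end{enumerate}
\end{coro}

\begin{proof}
In all cases $e|w|\leq\tha(G)=ha(G)<1$, by Theorem \ref{hasse}.

(1) If $n_s=1$, then $w_s+w_{s-1}\leq|w|<1/e$. If $n_s=p$, then \eqref{total} gives
$$ha(G)\geq ew_s+(p(e-1)+1)w_{s-1}\geq eb\,(w_s+pw_{s-1}).$$
So $Tw\in\cU$, and Theorem \ref{dom}(1) applies with $n=2$.

For optimality, fix $s$ with $n_s=p$. As in the proof of Theorem \ref{dom}(4), take a group with $h=2$ whose only non-zero invariants are $w_{s-1}=1/(pe)$ and $w_s=\epsilon$, with $\epsilon>0$ small. Its Hasse invariant is $b+e\epsilon$. The subgroup $H=G[\pi]/C[\pi]$ has $\delta_s(H)=1/e-\epsilon$ and $\delta_{s-1}(H)=1/e-1/(pe)$. Lemma \ref{cyc}(1) gives $w_s(G/C[\pi])=1/e-\epsilon$, whereas $(Tw)_s=1/e$.

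(2) We have $(T^ew)_{i,j}=pw_{i-1,j}$, so $T^ew\in\cU$ by \eqref{small}. Apply Theorem \ref{dom}(1) with $n=e+1$. The dual of the dominant subgroup of level $e$ has degree $\tha(G)<1$, so this subgroup is $C$. The last formula follows from Theorem \ref{hasse} for $G/C$.

(3) Existence and the degree follow from (2) by induction. The proof of (2) shows that the preimage in $G$ of the dominant subgroup of $G/C$ is free of level $e+1$. So the criterion following Lemma \ref{quot} gives freeness.
\end{proof}

\begin{rema}
Assertion (2) gives the two tables of \cite[Section 3.2]{Bi} for $ha(G)<1/p$, with no existence hypothesis. For $e\geq2$ they cannot hold on the whole range $ha(G)<1$. Indeed, let $d=1$ and let $w_{i,2}=m$ be the only non-zero invariant, with $1/(pe)<m<1/(e+p-1)$. Then $ha(G)<1$, but $T^{e-1}w$ has a coordinate $pm>1/e$. This is too large to be a partial degree of a group of height $f$.
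\end{rema}

\begin{rema}\label{counter}
Neither hypothesis of Theorem \ref{main} can be removed. Let $F$ be totally ramified of degree $e\geq1$. Let $G$ be the Lubin--Tate group of the unramified quadratic extension of $F$, with $[\pi](x)=\pi x+x^{p^2}$. The coefficient of $x^p$ in $[p]$ is zero, so $ha(G)=1$. The $p+1$ subgroups of order $p$ of $G[\pi]$ are $O_F$-stable and connected, so all of them satisfy (ii). If $e=1$ then $F=\Qp$, and if $e\geq2$ then (H) fails.
\end{rema}

\subsection{Proof of the theorem}

Let $\mathbf B_i=B_{i,e}\circ\dots\circ B_{i,1}:E_{i-1,e}\to E_{i,e}$. This is the $(h-d)$-th exterior power of $\Phi:M_{i-1}/\pi\to M_i/\pi$.

Let $1\leq k\leq e-1$, let $C_k$ be a subgroup which is free of level $k$, and put $C_l=C_k[\pi^l]$. Let $\chi$ be the stable form defined by $C_k/C_{k-1}$ on the cycle of $G/C_k$. Fix $i$ and a primitive vector $x\in E_{i-1,e}(G/C_k)$ with $\chi_{i-1,e}(x)\neq0$. Write $\mathbf B_ix=\lambda x'$ with $x'$ primitive. The stability of $\chi$ gives
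\begin{equation}\label{flux}
v(\lambda)+v(\chi_{i,e}(x'))=\deg_i(C_k/C_{k-1})^D+p\,v(\chi_{i-1,e}(x)).
\end{equation}
The key point is that, when the degrees are small, the second term depends only on $C_1$.

\begin{prop}\label{cone}
In this situation, suppose that $\deg_iC_l^D<l/e$ for $1\leq l\leq k$, and that $\deg_iC_k^D+v(\lambda)<(k+1)/e$. Then
$$v(\chi_{i,e}(x'))=\delta_{i,e+1-k}(C_1).$$
\end{prop}

\begin{proof}
For $1\leq l\leq k$, let $\chi^l$ be the stable form defined by $C_l/C_{l-1}$ on the cycle of $G/C_l$. We choose primitive vectors $x_0^l\in E_{i-1,e}(G/C_l)$ and $x_j^l\in E_{i,j}(G/C_l)$, $1\leq j\leq e$, such that $B_{i,j}x_{j-1}^l$ is a multiple of $x_j^l$. For $l<k$ we take the stable line of $C_{l+1}/C_l$. For $l=k$ we start from $x_0^k=x$. In both cases $\chi^l$ does not vanish on these vectors, by Lemma \ref{quot} and the choice of $x$. Put
$$\delta_j^1=\delta_{i,j}(C_1),\qquad\delta_j^{l+1}=v(B_{i,j}x_{j-1}^l),\qquad c_j^l=v(\chi^l(x_j^l)),\qquad c_0^l=p\,v(\chi^l(x_0^l)),$$
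for $1\leq j\leq e$ and $1\leq l\leq k$. For $l\leq k$ we have $\delta_j^l=\delta_{i,j}(C_l/C_{l-1})$. So the hypothesis reads
\begin{equation}\label{mass}
\sum_{l=1}^m\sum_{j=1}^e\delta_j^l<\frac me\qquad(1\leq m\leq k+1).
\end{equation}

Let $r_j^l=v(\chi^l(B_{i,j}x_{j-1}^l))$. We compute it in three ways: from $x_j^l$, from the stability of $\chi^l$, and from the congruence $B_s\equiv\eta_su_s$ together with \eqref{vec} and \eqref{form}. This gives
$$r_j^l=c_j^l+\delta_j^{l+1}=c_{j-1}^l+\delta_j^l,\qquad r_j^l=\delta_j^l+\delta_j^{l+1}\ \text{ in }[0,1/e].$$
(These relations resemble those of the box-ball system \cite{TS}, with $c$ as the load of the carrier.) Call the pair $(j,l)$ \emph{regular} if $r_j^l<1/e$, or equivalently if $\delta_j^l+\delta_j^{l+1}<1/e$. For a regular pair the three expressions agree exactly, so
\begin{equation}\label{reg}
c_j^l=\delta_j^l,\qquad\delta_j^{l+1}=c_{j-1}^l.
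\end{equation}

\emph{Step 1. If $j<e$ and $(j,1),\dots,(j,m)$ are regular, then so are $(j+1,1),\dots,(j+1,m)$.} For $l\leq m$ we have $r_{j+1}^l=c_j^l+\delta_{j+1}^l=\delta_j^l+\delta_{j+1}^l$. For $l=1$ this is less than $1/e$ by \eqref{mass}. For $l>1$ we may assume by induction that $(j+1,l-1)$ is regular. Then $\delta_{j+1}^l=c_j^{l-1}=\delta_j^{l-1}$, and so $r_{j+1}^l=r_j^{l-1}<1/e$.

\emph{Step 2. Every pair $(j,m)$ with $j>m$ is regular.} We have $m+1\leq k+1\leq e$. By \eqref{mass} for $m+1$, one of the indices $j_0\in\{1,\dots,m+1\}$ satisfies $\sum_{l\leq m+1}\delta_{j_0}^l<1/e$. Then $(j_0,1),\dots,(j_0,m)$ are regular, and Step 1 applies.

By Step 2 and \eqref{reg}, $\delta_j^l=c_{j-1}^{l-1}=\delta_{j-1}^{l-1}$ whenever $j>l\geq2$. Hence
\[c_e^k=\delta_e^k=\delta_{e-1}^{k-1}=\dots=\delta_{e+1-k}^1.\qedhere\]
\end{proof}

We now prove Theorem \ref{main}. Put $w=w(G)$ and $D_{k,i}=\tha_i^{[e+1-k]}(G)$ for $1\leq k\leq e$. Then
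\begin{equation}\label{rec}
D_{1,i}=|w|_i,\qquad D_{k+1,i}=D_{k,i}-w_{i,e+1-k}+p\,w_{i-1,e+1-k}.
\end{equation}
The sums $D_k=\sum_iD_{k,i}$ are non-decreasing in $k$, and add up to $\tha(G)$.

\medskip
\noindent\emph{Condition \emph{(ii)} implies \emph{(i)} and the degree formulas.} Let $C$ be as in (ii), and put $C_k=C[\pi^k]$. Multiplication by $\pi$ gives maps $C_{k+1}/C_k\to C_k/C_{k-1}$ which are injective on generic fibers. So the heights and the degrees of the $C_k/C_{k-1}$ are non-increasing, and the degrees are at most $\deg G[\pi]=fd$. The heights are multiples of $f$ with sum $efd$. If they were not all equal, the last would be at most $f(d-1)$, and we would get $\deg C\leq efd-f$. This contradicts $\deg C^D<1$. Hence $C$ is free of level $e$, and the numbers $\deg(C_k/C_{k-1})^D$ are non-decreasing. It follows that
$$\deg C_k^D<k/e\qquad(1\leq k\leq e).$$

By \eqref{small} and Theorem \ref{dom}(2), $C_1$ is dominant and $\delta(C_1)=w$. For $1\leq k\leq e-1$, apply Proposition \ref{cone} to the stable line of $C_{k+1}/C_k$, for both $i$ and $i-1$. Then \eqref{flux} becomes
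$$\deg_i(C_{k+1}/C_k)^D+w_{i,e+1-k}=\deg_i(C_k/C_{k-1})^D+p\,w_{i-1,e+1-k}.$$
Comparing with \eqref{rec}, we get $\deg_i(C_k/C_{k-1})^D=D_{k,i}$ for all $k$. Thus $\tha(G)=\deg C^D<1$. Theorem \ref{hasse} now gives $ha(G)<1$ and $\deg_iC^D=ha_i(G)$.

\medskip
\noindent\emph{Condition \emph{(i)} implies \emph{(ii)}.} By Theorem \ref{hasse}, $\tha(G)<1$. Since the $D_k$ are non-decreasing,
\begin{equation}\label{conc}
D_1+\dots+D_m<m/e\qquad(1\leq m\leq e).
\end{equation}
We construct subgroups $C_1\subset\dots\subset C_e$ such that $C_k$ is free of level $k$ and $\deg_i(C_k/C_{k-1})^D=D_{k,i}$ for all $i$. Then $C_e$ satisfies (ii). The subgroup $C_1$ is given by \eqref{small} and Theorem \ref{dom}(1).

Suppose that $C_k$ has been constructed, with $k<e$. We work in the cycle of $G/C_k$, with the stable form $\chi$ defined by $C_k/C_{k-1}$. Let $\epsilon_1\leq\dots\leq\epsilon_h$ be the valuations of the elementary divisors of $\Phi:M_{i-1}/\pi\to M_i/\pi$ for $G/C_k$. They lie in $[0,1]$, because $\xi$ kills the cokernel, and their sum is $d$. The least valuation of an entry of $\mathbf B_i$ is
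$$\rho_i=\sum_{l\leq h-d}\epsilon_l=\sum_{l>h-d}(1-\epsilon_l).$$
In particular
\begin{equation}\label{gap}
\epsilon_{h-d+1}-\epsilon_{h-d}\geq1-2\rho_i.
\end{equation}
Let $\mathbf B_i^0$ be the quotient of $\mathbf B_i$ by a scalar of valuation $\rho_i$.

We first compute $\rho_i$. Over the residue field, the kernels of $\chi_{i-1,e}$ and of $\mathbf B_i^0$ are two proper subspaces, so they do not cover the whole space. Hence there is a primitive $x$ with $v(\chi_{i-1,e}(x))=0$ and $v(\mathbf B_ix)=\rho_i$. By \eqref{flux}, $\rho_i\leq D_{k,i}\leq D_k\leq D_{k+1}$. So \eqref{conc} shows that Proposition \ref{cone} applies to $x$. Then \eqref{flux} and \eqref{rec} give
$$D_{k,i}=\rho_i+\gamma_i,\qquad D_{k+1,i}=\rho_i+p\gamma_{i-1},\qquad\text{where }\gamma_i=w_{i,e+1-k}.$$
Since $D_{k,i}+D_{k+1,i}\leq\tha(G)<1$, we obtain
\begin{equation}\label{ok}
\gamma_i+p\gamma_{i-1}<1-2\rho_i.
\end{equation}

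By \eqref{gap}, the maps $\mathbf B_i^0$ form a cycle indexed by $\mathbb Z/f$, with $n_i=p$ and $g_i=1-2\rho_i>0$. The $\chi_{i,e}$ are a stable form on this cycle, with $\delta_i(\chi)=D_{k,i}-\rho_i=\gamma_i$. By \eqref{ok}, Lemma \ref{cyc}(3) applies. It gives a decomposable stable line $z$ with $\delta_i(z)=p\gamma_{i-1}$, on which $\chi$ does not vanish. Applying the $B_s$ extends $z$ to a stable line of the cycle of $G/C_k$. This line defines a subgroup $C_{k+1}/C_k$ with
$$\deg_i(C_{k+1}/C_k)^D=\rho_i+p\gamma_{i-1}=D_{k+1,i}.$$
By Lemma \ref{quot}, $C_{k+1}$ is free of level $k+1$. This completes the induction.

Lemma \ref{cyc}(2) also shows that every other subgroup $H\subset(G/C_k)[\pi]$ of height $fd$ satisfies
\begin{equation}\label{other}
\deg_iH^D\geq\rho_i+(1-2\rho_i)-\gamma_i=1-D_{k,i}>D_{k+1,i}.
\end{equation}

\medskip
\noindent\emph{Uniqueness.} Let $C$ satisfy (ii). By the first part of the proof, $C$ is free, $C[\pi]=C_1$, and $\deg_i(C[\pi^{k+1}]/C[\pi^k])^D=D_{k+1,i}$. If $C[\pi^k]=C_k$, then \eqref{other} forces $C[\pi^{k+1}]=C_{k+1}$. So $C=C_e$.

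\medskip
\noindent\emph{The kernel of the Frobenius.} The elementary divisors of $\omega_{G/C}\to\omega_G$ have valuations at most $1$, with sum $\deg C=\dim G-ha(G)$. So this map vanishes modulo $\m_{1-ha(G)}$. A homomorphism of formal groups in characteristic $p$ with zero differential factors through the Frobenius. Hence, over $O_K/\m_{1-ha(G)}$, the kernel of the Frobenius is contained in $C$. Both are finite locally free of rank $p^{\dim G}$, so they are equal. This ends the proof of Theorem \ref{main}.\qed

\end{document}
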